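\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}

\title[Generating Goeritz groups]{Generating the Goeritz groups of hyperbolic and spherical $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Goeritz group of a Heegaard splitting consists of the mapping classes of the Heegaard surface that are realized by ambient isotopies. Scharlemann used eyeglass twists to generate this group for the $3$-sphere, and raised the prospect of treating other manifolds. We prove that for every Heegaard splitting of a closed hyperbolic or spherical $3$-manifold, the Goeritz group is generated by eyeglass twists and finitely many further elements. The proof turns loops in the disk complex into sweepouts, and lifts their parameter spaces back to the disk complex. We also show that in a non-Haken manifold the reducing sphere complex is connected modulo eyeglass twists, unless the Heegaard surface has topological index $1$ or $2$.
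\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M=A\cup_T B$ be a Heegaard splitting of a closed orientable $3$-manifold. An isotopy of $M$ that returns $A$ to itself induces a mapping class of $T$, and these classes form the \emph{Goeritz group} $G(M,T)$. The problem of finding generators for this group goes back to Goeritz. Minsky asked when it is finite or finitely generated \cite{Gordon}; see also \cite[Section~4]{Elzenaar}.

Answers are known for special splittings. The group is finite if the Hempel distance is at least $4$ \cite{Johnson}. It is finitely generated for reducible splittings of genus $2$ \cite{Cho-Koda}, for genus $3$ splittings of sums of two lens spaces \cite{Chen-Zou}, and for the genus $3$ splitting of $S^3$ \cite{FS18}. Iguchi \cite{Iguchi1} proved finite generation for strongly irreducible splittings of hyperbolic and spherical manifolds. His theorem also covers topologically minimal splittings whose disk complex has finitely generated first nontrivial homotopy group.

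A weakly reducible splitting has automorphisms of an additional kind. An \emph{eyeglass} consists of disjoint properly embedded disks $a\subset A$ and $b\subset B$, together with an arc in $T$ that joins $\partial a$ to $\partial b$ and otherwise misses them. Let $c$ be the band sum of $\partial a$ and $\partial b$ along the arc. The product of Dehn twists
\[
 \tau_c\,\tau_{\partial a}^{-1}\,\tau_{\partial b}^{-1}
\]
is realized by an isotopy supported in a ball around the eyeglass. It is called an \emph{eyeglass twist} \cite{FS18}. These twists generate a normal subgroup $\E(M,T)$ of $G(M,T)$.

Scharlemann \cite{Scharlemann20} proved that the Goeritz groups of $S^3$ are generated by eyeglass twists and the conjugates of Powell's moves, and suggested that his methods might apply to other manifolds. Recently Iguchi \cite{Iguchi2} announced that Powell's moves alone suffice for $S^3$. To our knowledge, no generating set has been available for general splittings of any other irreducible manifold, even a lens space. We solve the generation problem, up to finitely many elements, for all hyperbolic and spherical manifolds.

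\begin{theorem}\label{thm:main}
Let $T$ be any Heegaard surface of a closed orientable hyperbolic or spherical $3$-manifold $M$. Then $G(M,T)$ is generated by eyeglass twists and finitely many further elements.
\end{theorem}

A strongly irreducible splitting has no nontrivial eyeglass twist, so in that case we recover Iguchi's theorem. In general, the finite generation part of Minsky's question for these manifolds is reduced to whether $\E(M,T)$ lies in a finitely generated subgroup. We do not decide this. The topological half of the proof also gives the following.

\begin{theorem}\label{thm:spheres}
Let $T$ be a Heegaard surface of genus at least $2$ in a closed orientable irreducible non-Haken $3$-manifold. Suppose that the disk complex of $T$ is connected and simply connected. Then any two reducing spheres for $T$ are joined by a sequence of reducing spheres in which consecutive terms are disjoint or differ by an eyeglass twist.
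\end{theorem}

Our starting point is the method of \cite{Iguchi2}, which builds on \cite{Bachman,Iguchi1}. A sphere in the disk complex determines a family of surfaces, and an element of the Goeritz group adds one more parameter. Wherever the surfaces have compressions of a local kind, these can be coned off, and so the parameter space lifts to the disk complex. The surfaces at which this fails have a normal form. The estimates we use for this come from \cite{CGK,Iguchi1}. We do not use the main theorem of \cite{Iguchi2}.

The second ingredient is the compression of thin surfaces, due to Casson and Gordon \cite{CG}. Tracking such compressions up to eyeglass twists, by means of \cite{FS24,Scharlemann24}, is an idea of Scharlemann \cite{Scharlemann20}. He takes the compressing disks from a sweepout by spheres, which is special to $S^3$. We allow all compressing disks and prove by induction that the choice does not matter.

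Section~\ref{sec:outline} outlines the argument. Sections~\ref{sec:disk}--\ref{sec:lifting} treat the disk complex and sweepouts. Weak reductions are introduced in Section~\ref{sec:reductions} and compressed in Section~\ref{sec:compress}, and Theorem~\ref{thm:spheres} follows in Section~\ref{sec:digression}. We study stabilizers in Section~\ref{sec:stabilizers} and prove Theorem~\ref{thm:main} in Section~\ref{sec:final}.

\section{Outline of the proof}\label{sec:outline}

The proof is an induction on genus that passes through manifolds with boundary.

\begin{definition}
A compact connected orientable irreducible $3$-manifold $N$ is \emph{admissible} if $\partial N$ is incompressible and contains no sphere, and $\pi_1(N)$ contains no $\Z^2$.
\end{definition}

By geometrization, the closed admissible manifolds are the hyperbolic and the spherical ones. Let $N=A\cup_T B$ be a splitting of genus $g$ into compression bodies. Define $G=G(N,T)\subset\Mod(T)$ and $\E=\E(N,T)$ as before. We will prove

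\begin{theorem}\label{thm:general}
If $N$ is admissible, then $G/\E$ is finitely generated.
\end{theorem}

If $g\le1$, or if $A$ or $B$ is a product, then $G$ is finite. We assume from now on that $g\ge2$ and that neither side is a product. Let $\Gamma$ be the disk complex of $T$. The sweepout argument yields

\begin{theorem}\label{thm:lifting}
Suppose that $N$ is admissible and is not $S^3$.
\begin{enumerate}
\item If $T$ is strongly irreducible, then $G$ is finitely generated.
\item If $T$ is weakly reducible, then $H_1(\Gamma)$ is a finitely generated $\Z G$-module.
\end{enumerate}
\end{theorem}

For closed $N$, part (1) is in \cite{Iguchi1}.

A pair of disjoint disk systems in $A$ and $B$ compresses $T$ to a thin surface. Compressing further, one reaches a reducing sphere or an incompressible surface. We take these outcomes, modulo $\E$, as the vertices of a graph $\Y$. With finitely many $G$-orbits of edges, we arrange that the component of $\Y$ containing the outcome is independent of all choices. Part (2) then allows us to connect $\Y$ with finitely many more orbits. The vertex stabilizers are built from Goeritz groups of smaller genus, and the induction closes.

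\section{The disk complex and small balls}\label{sec:disk}

The vertices of $\Gamma$ are the isotopy classes of essential disks in $A$ or $B$. Vertices span a simplex if they have pairwise disjoint representatives. The boundary of an essential disk is a \emph{meridian}. The subcomplexes $\Gamma_A$ and $\Gamma_B$ spanned by the disks on one side are connected, by outermost arc surgery. Hence $\Gamma$ is connected exactly when $T$ is weakly reducible.

A simplex is \emph{mixed} if it has vertices on both sides. Let $W$ be the geometric realization of the poset of mixed simplices.

\begin{lemma}\label{lem:MV}
If $T$ is weakly reducible, there is a $G$-equivariant surjection $H_1(\Gamma)\to\widetilde H_0(W)$.
\end{lemma}

\begin{proof}
The open sets $\Gamma\setminus\Gamma_B$ and $\Gamma\setminus\Gamma_A$ are connected, and their intersection deformation retracts to $W$. Apply the Mayer--Vietoris sequence.
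\end{proof}

Until the end of Section~\ref{sec:lifting}, $N$ is admissible and is not $S^3$. To each component of $\partial N$ glue a compact hyperbolic manifold with connected totally geodesic boundary. Call the resulting closed manifold $M$. The added pieces are acylindrical, so $M$ is hyperbolic or spherical. We give it its metric of curvature $\mp1$. The meridians of $T$ in $M$ are the same as in $N$.

\begin{lemma}\label{lem:closing}
If an isotopy of $M$ returns $T$ to itself with its sides preserved, then the induced mapping class lies in $G$.
\end{lemma}

\begin{proof}
Assume $\partial N\neq\emptyset$. Since $A$ and $B$ are the maximal compression bodies on the two sides of $T$, we may assume that the final diffeomorphism preserves $N$. It acts on $\pi_1(N)$ as conjugation by an element of the normalizer of $\pi_1(N)$ in $\pi_1(M)$.

Consider the Bass--Serre tree of the decomposition along $\partial N$. By acylindricity, the fixed set of $\pi_1(N)$ is its own vertex or, if $N$ is a product, a segment of length two centered there. So $\pi_1(N)$ is its own normalizer. The restriction to $N$ is therefore homotopic to the identity, and it is isotopic to the identity by \cite{Waldhausen1}.
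\end{proof}

Fix $\delta>0$ such that $10^4\delta$ is less than the injectivity radius of $M$. A \emph{position} is an embedding $e:T\to M$ isotopic to the inclusion. Lengths and areas on $T$ are measured in the metric pulled back by $e$. We call $e$ \emph{thin} if it maps some essential simple closed curve into an open ball of radius $\delta$, and \emph{thick} otherwise.

The next lemma cones off small compressions. It plays the role of \cite[Proposition~3.2]{Iguchi2}; a similar device appears in \cite{Iguchi1}.

\begin{lemma}\label{lem:cone}
Let $e$ be a position of area at most $a$, and let $0<r\le500\delta$. Let $c_1,\dots,c_k$, $1\le k\le6$, be essential simple closed curves, each of which is mapped into some open ball of radius $r$. Then there is a meridian that is disjoint from every $c_i$, has length at most $a/r$, and is mapped into an open ball of radius $20r$.
\end{lemma}

\begin{proof}
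Let $x$ be the center of the first ball. The radii $s\in(r,20r)$ for which the sphere $S_s$ about $x$ misses all $k$ balls form a set of measure at least $9r$. By the coarea formula, one such $S_s$ meets $e(T)$ transversely in curves of total length at most $a/r$.

If all these curves were inessential in $T$, then $T$ minus some disks would lie inside $S_s$, because $c_1$ does. This is impossible, since $\pi_1(T)$ has nontrivial image in $\pi_1(M)$. Among the essential curves, one that is innermost on $S_s$ is a meridian.
\end{proof}

\section{Sweepouts and thick positions}\label{sec:sweepouts}

\subsection{Sweepouts from paths in the disk complex}

We follow \cite{Bachman} and \cite[Section~4.2]{Iguchi2}. For an essential disk $D$, let $p_D^r:M\to M$, $r\in[0,1]$, be a homotopy from the identity that is supported near $D$ and shrinks an annulus around $\partial D$ to an arc. It consists of diffeomorphisms for $r<1$.

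Describe a point $x$ of an edge $[D,D']$ of $\Gamma$ by coordinates $u,u'\in[0,1]$ with $\max(u,u')=1$. Using disjoint supports, put $p_x^r=p_D^{ru}p_{D'}^{ru'}$. Two points $x,y$ of the $1$-skeleton give a family
\[
 e^{x,y}_t=p_x^{-t}|_T\quad(-1\le t\le0),\qquad
 e^{x,y}_t=p_y^{t}|_T\quad(0\le t\le1).
\]
Fix vertices $D_A\in\Gamma_A$ and $D_B\in\Gamma_B$, and write $e_t=e_t^{D_A,D_B}$.

Let $\phi\in G$ be induced by an isotopy $h_\theta$, $\theta\in[0,1]$. Choose edge paths $x(\theta)$ from $\phi D_A$ to $D_A$ and $y(\theta)$ from $\phi D_B$ to $D_B$, where $\theta\in[1,2]$. Put
\begin{equation}\label{eq:family}
 e_{t\theta}=h_\theta\circ e_t\quad(\theta\le1),\qquad
 e_{t\theta}=e_t^{x(\theta),y(\theta)}\circ\phi\quad(\theta\ge1).
\end{equation}
Different choices of $p_D^r$ for one vertex are joined by conjugating with an isotopy that preserves $T$, and we insert such isotopies where needed. Then $e_{t0}=e_t$ and $e_{t2}=e_t\circ\phi$, and $e_{t\theta}$ is a position for $|t|<1$.

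We use the Simon--Smith min-max theorem \cite{CD}, with the genus bound of \cite{Ketover}, in the following form. See \cite[Section~4]{Iguchi1}, which adapts \cite[Theorem~2.1]{CGK} and uses \cite{WZ} in the spherical case.

\begin{theorem}\label{thm:minmax}
Let $M\neq S^3$ be closed, orientable, and hyperbolic or spherical. For each $g$ there is a constant $a_0$ with the following property. Let $\{\Sigma_{t\theta}\}$, $(t,\theta)\in[-1,1]\times[0,2]$, be a sweepout by surfaces of genus $g$, which degenerate to surfaces with arcs attached for $t=\pm1$. Then there is a family of diffeomorphisms $\psi_{t\theta}$ of $M$, equal to the identity for $\theta\in\{0,2\}$, such that
\[
 \operatorname{area}\psi_{t\theta}(\Sigma_{t\theta})\le
 1+\max\Big\{a_0,\ \sup_{s}\operatorname{area}\Sigma_{s0},\ \sup_{s}\operatorname{area}\Sigma_{s2}\Big\}.
\]
\end{theorem}

We replace $e_{t\theta}$ by $\psi_{t\theta}\circ e_{t\theta}$. Then every family \eqref{eq:family} has area at most a constant $a\ge\delta^2$ that is independent of $\phi$ and of the two paths. Finally we restrict to a rectangle $R=[-1+\epsilon,1-\epsilon]\times[0,2]$, where $\epsilon$ is so small that the curves being pinched have length less than $\delta$ along the sides $|t|=1-\epsilon$.

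\subsection{A normal form for thick positions}

A graph in $T$ \emph{fills} if its complementary regions are disks.

\begin{lemma}\label{lem:thick}
There are a finite set $\mathcal K$ of filling graphs, a constant $\ell_0$, and for each $\ell>0$ a finite set $\Lambda_\ell$ of homotopy classes of closed curves in $T$, with the following property. To each thick position $e$ of area at most $a$ one can assign $\phi_e\in G$ such that
\begin{enumerate}
\item for some $K\in\mathcal K$, the graph $\phi_e(K)$ is isotopic to one of length at most $\ell_0$;
\item for every $\ell$, each closed curve of length at most $\ell$ belongs to $\phi_e\Lambda_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth triangulation of $M$ of mesh less than $\delta/10$, with skeleta $M^1$ and $M^2$. Compose the short-time flows of finitely many vector fields that span every tangent space. This gives $2$-bi-Lipschitz diffeomorphisms $\psi_s$, with $s$ in a cube, such that $s\mapsto\psi_s(x)$ is a submersion for every $x$.

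Choose $s$ uniformly at random. Almost surely $\psi_se$ is transverse to the triangulation. Put $K_s=(\psi_se)^{-1}(M^2)$, and regard $(\psi_se)^{-1}(M^1)$ as its vertex set. By the coarea formula there is a constant $C$, independent of $e$, such that
\begin{itemize}
\item the expected length and the expected number of vertices of $K_s$ are at most $Ca$;
\item a curve or graph of length $\ell$ meets $K_s$ in at most $C\ell$ points on average.
\end{itemize}
Call $s$ \emph{good} if transversality holds and the first two quantities are at most $4Ca$. This has probability at least $1/2$.

For good $s$ we normalize $\Sigma=\psi_se(T)$, as in \cite[Section~3]{CGK}. By thickness, every simple closed curve of $\Sigma$ in a tetrahedron is inessential. Let $D$ be a disk in a triangle bounded by an innermost circle of intersection. If there are no such circles, let $D$ be a compressing disk for the part of $\Sigma$ in a tetrahedron. Then $\partial D$ bounds a disk $D'\subset\Sigma$. Replace $D'$ by $D$, pushed off $M^2$.

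The ball bounded by $D\cup D'$ cannot contain the rest of $\Sigma$. So this replacement is an isotopy that fixes $\Sigma$ away from $D'$. It deletes at least one component of $K_s$ and leaves the remaining components unchanged. Curves in tetrahedra are still inessential, because they can be pushed off the new disk.

The process ends with a surface that meets the triangles in arcs, the tetrahedra in disks, and the edges in at most $4Ca$ points. The surviving graph $K'_s\subset K_s$ fills $T$. There are finitely many such cooriented surfaces up to isotopy preserving the triangulation. By Lemma~\ref{lem:closing}, the graphs $K'_s$, for all $e$ and all good $s$, fall into finitely many $G$-orbits. Let $\mathcal K$ be a set of representatives. Given $e$, fix a good $s_0$ and write $K'_{s_0}=\phi_e(K)$ with $K\in\mathcal K$. This proves (1) with $\ell_0=4Ca$.

Let $\gamma$ have length at most $\ell$. By Markov's inequality, there is a good $s$ such that $K_s$ meets $\gamma$ in at most $8C\ell$ points and meets $K'_{s_0}$ in at most $8C\ell_0$ points. The graph $\phi_e^{-1}(K'_s)$ has boundedly many edges and crosses the filling graph $K$ boundedly often. So it belongs to a finite list of isotopy classes. It also fills, and $\phi_e^{-1}(\gamma)$ crosses it at most $8C\ell$ times. This proves (2).
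\end{proof}

Only finitely many mapping classes carry a given filling family of curves into a given finite set of curves. Each $K\in\mathcal K$ carries a finite filling family. Hence there is a finite symmetric set $\Omega\subset G$, containing $1$, such that
\begin{equation}\label{eq:omega}
 \phi_e^{-1}\phi_{e'}\in\Omega
\end{equation}
whenever $e,e'$ are as in Lemma~\ref{lem:thick} and their metrics on $T$ differ by a factor of at most $2$.

\section{Lifting the parameter space to the disk complex}\label{sec:lifting}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}\,(1)]
Given $\phi\in G$, use paths $x(\theta)$ in $\Gamma_A$ and $y(\theta)$ in $\Gamma_B$. Let $X_A\subset R$ be the set of parameters at which a meridian of $A$ is mapped into an open ball of radius $21\delta$. Define $X_B$ likewise. These sets are open. They are disjoint, since otherwise Lemma~\ref{lem:cone} would give a path from $\Gamma_A$ to $\Gamma_B$. By the same lemma, they cover the closure of the set of thin parameters.

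That closure is therefore the union of two disjoint compact sets, one containing the side $t=-1+\epsilon$ and the other the side $t=1-\epsilon$. So a path of thick positions joins some $e=e_t$ on the side $\theta=0$ to some $e'=e_{t'}\circ\phi$ on the side $\theta=2$. Subdividing it and using \eqref{eq:omega}, we get $\phi_e^{-1}\phi_{e'}\in\langle\Omega\rangle$.

The thick members of the fixed family $\{e_t\}$ induce a precompact set of metrics. By Lemma~\ref{lem:thick}\,(1), both $\phi_e$ and $\phi\phi_{e'}$ lie in a finite set $\Omega'\subset G$ that is independent of $\phi$. Thus $\Omega\cup\Omega'$ generates $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}\,(2)]
Choose a finite connected full subcomplex $\Gamma_0\subset\Gamma$ that contains $\Omega D_A$ and all disks with boundary in $\Lambda_{2a/\delta}$. Put $\Gamma_1=\Omega\Gamma_0$, which is a finite complex. We show that $H_1(\Gamma)$ is generated by cycles lying in $G$-translates of $\Gamma_1$.

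Let $x(\theta)$ be any edge loop at $D_A$. Form the family \eqref{eq:family} with $\phi=1$ and $y(\theta)$ constant. Triangulate $R$ so finely that on each triangle the positions are within distance $\delta$ of each other and their metrics differ by a factor of at most $2$. The sides $\theta=0$ and $\theta=2$ carry the same positions, and we make identical choices on them throughout.

We map the $1$-skeleton to $\Gamma$. Send a thick vertex $v$ to $\phi_vD_A$, where $\phi_v$ is the element assigned to the position at $v$. Send a thin vertex to a disk given by Lemma~\ref{lem:cone} with $r=\delta$. On the sides $|t|=1-\epsilon$ use instead the disks being pinched, so that these vertices trace out $x$ and $y$.

An edge with two thin ends is sent to a path of length at most two, whose middle vertex is given by Lemma~\ref{lem:cone} with $r=21\delta$. If an edge has a thick end $v$, then the images of both ends lie in $\phi_v\Gamma_0$, by Lemma~\ref{lem:thick}\,(2) and \eqref{eq:omega}. We join them in $\phi_v\Gamma_0$.

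Now consider a triangle. If its vertices are all thin, its boundary is sent to a loop with at most six vertices. This loop is coned off by Lemma~\ref{lem:cone} with $r=421\delta$. If it has a thick vertex $v$, then an edge with two thin ends is sent into $\phi_v\Gamma_0$. Each other edge is sent into $\phi_w\Gamma_0$ for a thick vertex $w$ of the triangle. By \eqref{eq:omega}, the whole boundary is sent into $\phi_v\Gamma_1$.

The sum of these boundaries is the image of $\partial R$. The sides $\theta=0$ and $\theta=2$ cancel. On the other two sides, each middle vertex spans a simplex with its two neighbors. So the image of $\partial R$ is homologous to $x$.
\end{proof}

\section{Weak reductions and their chambers}\label{sec:reductions}

In this section $N$ is irreducible with incompressible boundary, and $T$ is weakly reducible. Every sphere in a submanifold of $N$ separates.

\subsection{Aligning disks and spheres}

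Let $H$ be a Heegaard surface. A system of disks and spheres is \emph{aligned} with $H$ if each component meets $H$ transversely in at most one circle. A \emph{reducing curve} is an essential curve that bounds disks on both sides, and their union is a \emph{reducing sphere}. A \emph{bubble} is a ball bounded by a reducing sphere. By \cite{Waldhausen2}, the part of $H$ in a bubble is standard, so it contains meridians of the two sides that cross once.

\begin{theorem}\label{thm:haken}
Let $H$ be a Heegaard surface of a compact orientable $3$-manifold in which every sphere separates.
\begin{enumerate}
\item \textup{(Scharlemann \cite{Scharlemann24})} Every disjoint union of essential disks and spheres can be isotoped to be aligned with $H$.
\item \textup{(Freedman--Scharlemann \cite{FS24})} Two such aligned systems that are properly isotopic are related by a sequence of the following moves: an isotopy through aligned systems, an eyeglass twist, and the passage of a bubble through the system.
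\end{enumerate}
\end{theorem}

In the last move, the systems before and after the passage are both disjoint from the bubble.

\subsection{Weak reductions}

Let $(\alpha,\beta)$ be a mixed simplex, with $\alpha\subset A$ and $\beta\subset B$. Let $A[\alpha]$ be a regular neighborhood of $T\cup\alpha$ in $A$, together with all its complementary balls. Define $B[\beta]$ likewise.

\begin{definition}
The submanifold $Z=Z(\alpha,\beta)=A[\alpha]\cup_T B[\beta]$, up to isotopy preserving $T$, is a \emph{weak reduction}. We say that $(\alpha,\beta)$ \emph{defines} $Z$. We call $Z$ \emph{reducible} if the splitting $(Z,T)$ has a reducing curve.
\end{definition}

Write $\partial Z=T_A\sqcup T_B$, with $T_A\subset A$ and $T_B\subset B$. The meridians of $A[\alpha]$ and $B[\beta]$ lie in the homological spans of $\partial\alpha$ and $\partial\beta$, and these spans are orthogonal. Hence
\begin{equation}\label{eq:nobubble}
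 \text{the splitting $(Z,T)$ has no bubble.}
\end{equation}

Suppose that $Z$ is not reducible. Then no planar piece of $T\setminus(\partial\alpha\cup\partial\beta)$ meets both $\alpha$ and $\beta$. If a planar piece meets only $\alpha$, say, we can delete a disk that separates it from another piece without changing $Z$. So we may assume that there is no planar piece.

Compressing $T$ along $\alpha\cup\beta$ now gives the \emph{thin surface} $F$, which has no sphere components. It splits $Z$ as $C_A\cup_F C_B$. Here $C_A$ is a union of compression bodies with $\partial_-C_A=F$ and $\partial_+C_A=T_A$, and similarly for $C_B$. In particular, $Z$ is an irreducible manifold. As $C_A$ is the maximal compression body of $T_A$ in $Z$, the surface $F$ is determined by $Z$ up to isotopy.

The components of $N$ cut along $F$ are the \emph{chambers}. Each chamber is Heegaard split by a component of $\partial Z$, and this component has genus less than $g$.

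Write $C_A$ and $C_B$ as neighborhoods of $F$ together with systems of arcs, whose endpoints on $F$ are all distinct. Tubing $F$ along all these arcs gives an \emph{amalgamation}. The surface $T$ is one of them. Any two choices of arcs differ by slides, and the endpoints can be kept distinct while sliding. So
\begin{equation}\label{eq:amalg}
 \text{every amalgamation is isotopic to $T$ in $\interior Z$.}
\end{equation}
This is the usual uniqueness of amalgamation; see \cite{Lackenby}.

A \emph{cut} of $Z$ is either a compressing disk for $F$ that is aligned with the splitting of its chamber, or a reducing sphere for the splitting of a chamber. For a cut $D$, the part $D\setminus\interior Z$ is a disk whose boundary is essential in $\partial Z$. Attach a neighborhood of this disk to $Z$ and fill in any complementary ball. Call the result $Z_D$.

\begin{lemma}\label{lem:chamber}
Let $Z$ be a weak reduction that is not reducible.
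\begin{enumerate}
\item If $D$ is a cut, then $Z_D$ is a weak reduction. If $D$ and $D'$ are disjoint cuts, then there are a simplex $\sigma$ defining $Z$ and disks $d,d'$ such that $\sigma\cup\{d,d'\}$ is a simplex, $\sigma\cup\{d\}$ defines $Z_D$, and $\sigma\cup\{d'\}$ defines $Z_{D'}$.
\item If $\sigma$ defines $Z$ and $\sigma\cup\{d\}$ defines $Z'\ne Z$, then $Z'=Z_D$ for some cut $D$.
\item Each eyeglass twist of the splitting of a chamber is induced by an eyeglass twist of $T$ that preserves $Z$ and is trivial on the other components of $\partial Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A cut meets $C_A$ or $C_B$ in a disk or in an incompressible spanning annulus. By the usual surgery argument, there are complete disk systems for $C_A$ and $C_B$ that miss $D\cup D'$. They cut off products $F\times I$, through which we extend the disks $D\setminus\interior Z$ and $D'\setminus\interior Z$ vertically to $F$.

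The curve in $F$ obtained from $D$ is isotopic to $\partial D$ if $D$ is a disk, and is inessential if $D$ is a sphere. So we can adjust the product structures until the two curves and the endpoints of the arcs dual to the disk systems are all disjoint. The extended disks are then disjoint compressing disks for the corresponding amalgamation, and they miss the cocores of its tubes. Carry everything back to $T$ by \eqref{eq:amalg}.

(2) Say $d\subset A$. Delete the redundant disks from $\sigma$, and view $\partial d$ as a curve in both $T_A$ and $F$. It is essential in $T_A$ because $Z'\neq Z$. If it is essential in $F$, then $d$ is an aligned compressing disk. Otherwise $\partial d$ also bounds a disk in $C_A$, and we obtain a reducing sphere.

(3) Say the eyeglass lies on $T_A$, and let $b$ be its disk in $C_A$. An amalgamation is obtained by tubing a parallel copy of $T_A$ along the arcs of $C_B$, extended vertically through $C_A$. Using a complete disk system disjoint from $b$, we can choose the vertical extensions to miss the eyeglass. It is then an eyeglass for this amalgamation, and its twist induces the given one on $T_A$. Apply \eqref{eq:amalg} again.
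\end{proof}

\subsection{Finiteness of orbits}

Let $Z$ be a weak reduction that is not reducible. Call it \emph{terminal} if $F$ has no compressing disk. In that case $F$ is incompressible in $N$. Call it \emph{exceptional} if $F$ has compressing disks on both sides and every disk on one side meets every disk on the other.

\begin{lemma}\label{lem:exceptional}
If $Z$ is exceptional, then all compressing disks for $F$ lie on one component $F_0$. There is an incompressible surface $F_1\supset F\setminus F_0$, possibly empty and of total genus at most $2g$, such that $F_0$ is either a Heegaard surface of a component of $N$ cut along $F_1$, or an unknotted torus in a ball that misses $F_1$.
\end{lemma}

\begin{proof}
The first claim is immediate. Compress $F_0$ maximally to each side in the complement of $F\setminus F_0$, and let $Q$ be the region between the two results. Capping off the spheres of $\partial Q$ gives a manifold $\widehat Q$ in which $F_0$ is a strongly irreducible Heegaard surface. By \cite{CG}, $\partial\widehat Q$ is incompressible in $\widehat Q$. By maximality, $F_1=\partial\widehat Q\cup(F\setminus F_0)$ has no compressing disk, so it is incompressible in $N$.

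If every sphere of $\partial Q$ bounds a ball outside $Q$, we have the first alternative. Otherwise $Q$ lies in a ball, and $\widehat Q=S^3$. Then $F_0$ is an unknotted torus by \cite{Waldhausen2}.
\end{proof}

\begin{lemma}\label{lem:orbits}
Suppose that $N$ is admissible. Then $G$ has finitely many orbits of each of the following:
\begin{enumerate}
\item reducing curves, and pairs of disjoint reducing curves;
\item terminal or exceptional weak reductions;
\item pairs $(Z,Z_D)$ in which $Z$ is terminal and $D$ is a cut.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to isotopy, an admissible manifold has finitely many closed incompressible surfaces of bounded total genus \cite{JO}, and finitely many Heegaard splittings of each genus \cite{Johannson,Li}.

One or two disjoint reducing spheres bound balls. Up to isotopy of $N$, the configuration is determined by the splitting left after emptying the balls, by their nesting, and by the genus in each. This proves (1).

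In (2), there are finitely many possibilities for $F$ by Lemma~\ref{lem:exceptional}. Fix one. A fixed system of disks and spheres decomposes each chamber into admissible manifolds and balls. After aligning this system by Theorem~\ref{thm:haken}\,(1), a splitting of the chamber is determined by splittings of the pieces. So each chamber has finitely many splittings of genus less than $g$, and there are finitely many triples $(T_A,F,T_B)$ up to isotopy of $N$.

By \eqref{eq:amalg}, an isotopy between two such triples can be corrected inside $Z$ so as to return $T$ to itself. This proves (2). For (3), apply the same argument, using (1) in the chamber that contains $D$.
\end{proof}

\section{Compressing the thin surface}\label{sec:compress}

Let $\Y_0$ be the graph whose vertices are the $\E$-orbits of reducing curves of $T$ and the $\E$-orbits of terminal weak reductions. Its edges join orbits of reducing curves that have disjoint representatives. The group $G$ acts on $\Y_0$, and $\E$ acts trivially.

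\begin{theorem}\label{thm:value}
Suppose that $N$ is admissible. By adding finitely many $G$-orbits of edges to $\Y_0$ one obtains a graph $\Y$ with a $G$-equivariant surjection $\pi_0(W)\to\pi_0(\Y)$.
\end{theorem}

We first deal with reducible weak reductions.

\begin{lemma}\label{lem:reducible}
All reducing curves of $(Z,T)$ lie in one component of $\Y_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:nobubble}, the corresponding spheres are essential in $Z$. Innermost disk surgery joins any two essential spheres by a sequence of essential spheres in which consecutive terms are disjoint. Align each consecutive pair by Theorem~\ref{thm:haken}\,(1). Compression bodies are irreducible, so this gives two disjoint reducing curves. By Theorem~\ref{thm:haken}\,(2) and \eqref{eq:nobubble}, two alignments of the same sphere differ by an element of $\E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
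We assign equivariantly to each weak reduction $Z$ a component $\nu(Z)$ of the graph, so that
\begin{equation}\label{eq:value}
 \nu(Z)=\nu(Z')\quad\text{if $\sigma$ defines $Z$ and $\sigma\cup\{d\}$ defines $Z'$.}
\end{equation}
Edges are added along the way, which preserves all equalities already obtained. We use induction on $\sum(2\operatorname{genus}(S)-1)$, where $S$ runs over the components of $\partial Z$. This number is less than $4g$, and it drops when we pass from $Z$ to $Z'\neq Z$.

If $Z$ is reducible, let $\nu(Z)$ be the component given by Lemma~\ref{lem:reducible}. A reducing curve of $Z$ is also one of $Z'$, so \eqref{eq:value} holds.

Suppose that $Z$ is not reducible. For a cut $D$, call $\nu(Z_D)$ the \emph{value} of $D$. By Lemma~\ref{lem:chamber}\,(2), we need to define $\nu(Z)$ so that it equals the value of every cut. We make four observations.

\smallskip
(a) \emph{Disjoint cuts have the same value.} By Lemma~\ref{lem:chamber}\,(1) and induction, both values equal that of the weak reduction defined by $\sigma\cup\{d,d'\}$.

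(b) \emph{Properly isotopic aligned compressing disks have the same value.} Apply Theorem~\ref{thm:haken}\,(2) in the chamber. An isotopy through aligned disks does not change $Z_D$. By Lemma~\ref{lem:chamber}\,(3), an eyeglass twist replaces $Z_D$ by its image under an element of $\E$. In a bubble passage, both disks are disjoint from the boundary of the bubble. That sphere is a cut, so (a) applies.

(c) \emph{All aligned compressing disks on one side of $F$ have the same value.} Innermost circle and outermost arc surgery joins any two of them by a sequence of compressing disks in which consecutive terms are disjoint. Align each consecutive pair, and use (a) and (b).

(d) \emph{If $F$ compresses to a given side, then every sphere cut $S$ is disjoint from an aligned compressing disk on that side.} This is clear if there is such a disk in a chamber not containing $S$. Otherwise surger a compressing disk off $S$. Cut the chamber along $S$, cap off with balls, and align the disk in the resulting Heegaard split manifold. Then shrink the cap and slide it along the Heegaard surface until it misses the disk.

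\smallskip
If $Z$ is neither terminal nor exceptional, then $F$ compresses to one side only, or has disjoint compressing disks on opposite sides. By (a)--(d), all cuts have the same value. We take it as $\nu(Z)$.

If $Z$ is exceptional, the cuts have at most two values, one for each side. For one $Z$ in each $G$-orbit, join these two components by an edge, and add the $G$-orbit of that edge. Let $\nu(Z)$ be the common value.

If $Z$ is terminal, let $\nu(Z)$ be the component of the vertex $Z$. For one pair $(Z,Z_D)$ in each $G$-orbit, add the orbit of an edge from $Z$ to $\nu(Z_D)$.

This completes the induction. By Lemma~\ref{lem:orbits}, finitely many orbits of edges were added. By \eqref{eq:value}, $\nu$ is constant on each component of $W$. It is surjective, since the two disks bounded by a reducing curve can be made disjoint and then define a reducible weak reduction.
\end{proof}

\section{Digression: Reducing spheres in non-Haken manifolds}\label{sec:digression}

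\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
In the proof of Theorem~\ref{thm:value}, admissibility was used only to count the added edges. We show that none are needed when $N$ is closed, irreducible and non-Haken.

There is no terminal weak reduction. Let $Z$ be exceptional. By Lemma~\ref{lem:exceptional}, $F$ is connected and bounds a handlebody. Since $F$ is obtained from $T$ by compressions on both sides, the splitting of this handlebody has genus greater than that of $F$. It is therefore stabilized \cite{ST}, and $Z$ has a sphere cut. By (a) and (d), the values of the two sides already agree.

Thus $\pi_0(W)$ surjects onto $\pi_0(\Y_0)$. By Lemma~\ref{lem:MV}, $W$ is connected.
\end{proof}

\section{The stabilizers}\label{sec:stabilizers}

In this section $N$ is admissible, and we assume Theorem~\ref{thm:general} for all splittings of genus less than $g$.

\begin{lemma}\label{lem:stab-curve}
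The stabilizer of a reducing curve has finitely generated image in $G/\E$.
\end{lemma}

\begin{proof}
The curve expresses $(N,T)$ as a connected sum of splittings $(N,T')$ and $(S^3,T'')$ of smaller genus. The subgroup of the stabilizer that preserves its sides has index at most two, and maps to $G(N,T')\times G(S^3,T'')$.

An isotopy can be arranged to fix a small ball, and an eyeglass can be moved off a small ball. So the map is onto, and eyeglass twists lift to eyeglass twists. The kernel is generated by the maps that move the connected sum disk around $T'$ or $T''$. It is a quotient of the product of the fundamental groups of the two unit tangent bundles, so it is finitely generated. The inductive hypothesis finishes the proof.
\end{proof}

The next lemma measures the ambiguity in \eqref{eq:amalg}; compare the treatment of amalgamation in \cite{Scharlemann20}.

\begin{lemma}\label{lem:kernel}
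Let $Z$ be terminal. If $\phi\in G$ preserves $Z$ and induces the trivial mapping class on $\partial Z$, then $\phi\in\E$.
\end{lemma}

\begin{proof}
Define $Z$ by a simplex $(\alpha,\beta)$ with no planar piece. Extend the disks of $\alpha$ by vertical annuli to $T_B$, and those of $\beta$ to $T_A$. This gives an aligned system $\Delta$ of essential disks in $Z$. Since $Z$ is irreducible and $\phi$ is trivial on $\partial Z$, the system $\phi(\Delta)$ is properly isotopic to $\Delta$.

Eyeglass twists of $(Z,T)$ are trivial on $\partial Z$. By Theorem~\ref{thm:haken}\,(2) and \eqref{eq:nobubble}, we may multiply $\phi$ by such twists so that it preserves each curve of $\partial\alpha\cup\partial\beta$, together with its sides.

The compressions along $\alpha$ and $\beta$ leave sets of marked points $P_\alpha,P_\beta\subset F$. Now $\phi$ induces a pure mapping class of $(F,P_\alpha\cup P_\beta)$. It becomes trivial on forgetting $P_\alpha$, because $\phi$ is trivial on $T_A$. Likewise it becomes trivial on forgetting $P_\beta$. Each component of $F$ has genus at least $2$. So by the Birman exact sequence \cite{FM}, the class is a pure braid in the kernel of
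\[
 \pi_1\operatorname{Conf}_{P_\alpha\cup P_\beta}(F)\longrightarrow
 \pi_1\big(\operatorname{Conf}_{P_\alpha}(F)\times\operatorname{Conf}_{P_\beta}(F)\big).
\]

The first configuration space is obtained from the second by removing submanifolds of codimension two. Hence the kernel is generated by conjugates of their meridians. These are Dehn twists about curves that bound a disk containing exactly two marked points, one from each set. Each such twist is induced by an eyeglass twist whose disks belong to $\alpha$ and $\beta$.

After multiplying by these, $\phi$ is a product of Dehn twists about $\partial\alpha\cup\partial\beta$. As there is no planar piece, the curves of $\partial\beta$ are essential and pairwise nonparallel in $T_A$. Since $\phi$ is trivial on $T_A$, their exponents vanish. The same holds for $\partial\alpha$ in $T_B$.
\end{proof}

\begin{lemma}\label{lem:stab-terminal}
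The stabilizer $G_Z$ of a terminal weak reduction has finitely generated image in $G/\E$.
\end{lemma}

\begin{proof}
Let $G_Z^0$ be the kernel of $G_Z\to\Mod(F)$. An element that preserves a component $F_i$ acts on $\pi_1(F_i)$ through the normalizer of $\pi_1(F_i)$ in $\pi_1(N)$. The quotient of this normalizer by $\pi_1(F_i)$ is finite or virtually cyclic \cite[Chapter~11]{Hempel}. So $G_Z/G_Z^0$ is finitely generated.

Let $\phi\in G_Z^0$. Let $P$ be a chamber, with Heegaard surface $H_P$, and take a component $F_i\subset\partial P$. We may assume that $\phi$ is the identity on $F_i$. With a base point on $F_i$, it acts on $\pi_1(N)$ as conjugation by an element that centralizes $\pi_1(F_i)$. This element is trivial. So $\phi$ acts trivially on $\pi_1(P)$, and $\phi|_P$ is isotopic to the identity \cite{Waldhausen1}. We obtain a homomorphism
\[
 G_Z^0\longrightarrow\prod_P G(P,H_P).
\]

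It is onto, since an isotopy of a chamber can be taken to fix $F$ and can then be corrected by \eqref{eq:amalg}. Its kernel lies in $\E$ by Lemma~\ref{lem:kernel}, and eyeglass twists lift to eyeglass twists by Lemma~\ref{lem:chamber}\,(3). Hence the image of $G_Z^0$ in $G/\E$ is a quotient of $\prod_P G(P,H_P)/\E(P,H_P)$. Each $P$ is admissible and each $H_P$ has genus less than $g$, so this group is finitely generated.
\end{proof}

\section{The proof of the main theorem}\label{sec:final}

We prove Theorem~\ref{thm:general} by induction on $g$. The cases in which $g\le1$ or one side is a product were noted in Section~\ref{sec:outline}. If $T$ is strongly irreducible, then $N\neq S^3$ by \cite{Waldhausen2}, and Theorem~\ref{thm:lifting}\,(1) applies.

Suppose that $T$ is weakly reducible. We claim that $H_1(\Gamma)$ is a finitely generated $\Z G$-module. For $N\ne S^3$ this is Theorem~\ref{thm:lifting}\,(2). For $N=S^3$ the surface has topological index $2g-1\ge3$, so $\Gamma$ is simply connected; see \cite{CT} or \cite[Section~6]{Iguchi2}.

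By Lemma~\ref{lem:MV}, the module $\widetilde H_0(W)$ is generated by finitely many differences $w_i-w_i'$ of components. Take the graph $\Y$ of Theorem~\ref{thm:value}. For each $i$, add the $G$-orbit of an edge joining the images of $w_i$ and $w_i'$. The equivariant surjection $\widetilde H_0(W)\to\widetilde H_0(\Y)$ is now zero, so $\Y$ is connected.

Thus $G/\E$ acts on a connected graph with finitely many orbits of edges and, by Lemma~\ref{lem:orbits}, of vertices. The vertex stabilizers are finitely generated by Lemmas~\ref{lem:stab-curve} and~\ref{lem:stab-terminal}. Therefore $G/\E$ is finitely generated. This proves Theorem~\ref{thm:general}, and Theorem~\ref{thm:main} is its closed case. \qed

\end{document}
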